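\documentclass[11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}{Condition}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Virasoro constraints and $\mathfrak{sl}_2$-symmetry]{The Virasoro
constraints do not reduce to $\mathfrak{sl}_2$-symmetry in genus greater
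than two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

The Gromov-Witten potentials $\CF_h$ of a projective manifold $X$ assemble
into a partition function $Z=\exp\sum_h\hbar^{h-1}\CF_h$. The Virasoro
constraints of Eguchi, Hori and Xiong \cite{EHX} are the equations
$$
L_mZ=0 , \qquad m\ge-1 ,
$$
where the $L_m$ are differential operators satisfying
$[L_j,L_k]=(j-k)L_{j+k}$. The first two are elementary: apart from the value
of the constant term of $L_0$, they are consequences of the axioms of
Kontsevich and Manin \cite{KM}. The operator $L_1$ completes $L_{-1}$ and
$L_0$ to a copy of $\mathfrak{sl}_2$, and adjoining $L_2$ generates the whole
algebra.

X.~Liu discovered that in low genus, this last step is automatic. He proved
that the constraint $L_1$ implies all of the others in genus $1$ \cite{Liu1}
and in genus $2$ \cite{Liu2}. His arguments assume nothing about the quantum
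product. They use only equations which follow from the axioms and from
relations in the cohomology of the moduli spaces $\Mbar_{h,n}$. His work
leaves open the following problem:
\begin{quote}
\emph{Do the axioms of Gromov-Witten theory and $\mathfrak{sl}_2$-symmetry
imply the Virasoro constraints in every genus?}
\end{quote}
The proofs of the constraints which apply in all genera do not decide this.
That of Givental \cite{Givental} and Teleman \cite{Teleman} requires
semisimplicity, while that of Okounkov and Pandharipande \cite{OP} for curves,
and the one recently announced by Liu and Wang \cite{LW} for all projective
manifolds, use the geometry of the moduli spaces of stable maps.

In this paper, we show that the answer is negative in every genus not covered
by Liu's theorems. Let $\gamma_a$ be a homogeneous basis of $H^*(X,\Q)$ with
$\gamma_0=1$, let $\gamma^a$ be the dual basis, and let $t_k^a$ be the
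coordinates on the large phase space. Write $\p=\p/\p t_0^0$, and let
$$
u = \sum_a u^a\gamma_a = \sum_a \frac{\p^2\CF_0}{\p t_0^0\,\p t_0^a}\,\gamma^a .
$$

\begin{theorem} \label{main}
There is a projective manifold $X$ of dimension $8$, whose cohomology is of
type $(p,p)$, with the following property. For each $g\ge3$, there is a system
of Gromov-Witten classes on $X$, in the sense of Section~\ref{axioms}, which
differs from the geometric one only in genus $g$ and in a single degree
$\beta$, and whose partition function satisfies
\begin{equation} \label{anomaly}
Z^{-1}L_mZ = \binom{m+1}{3} \, \hbar^{g-1} \, Q^\beta \, e^{u\cdot\beta} \,
(u^0)^{m-2} \, (\p u^0)^{2g-2}
\end{equation}
for all $m\ge-1$. Thus $L_{-1}$, $L_0$ and $L_1$ annihilate $Z$, all of the
constraints hold in genus different from $g$, and every constraint $L_m$ with
$m\ge2$ fails in genus $g$.
\end{theorem}

Up to normalization, the right-hand side of \eqref{anomaly} sends the vector
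field $x^{m+1}\p_x$ to the third derivative of its coefficient at $x=u^0$. In
other words, the obstruction is the infinitesimal Schwarzian derivative. We
produce it from the height of the Gross-Schoen cycle on a complete family of
smooth curves, an invariant which first appears in genus $3$.

Let $g_m$ be the least genus in which the constraint $L_m$ fails, with
$g_m=\infty$ if it never does. The relation $[L_{-1},L_2]=-3L_1$ shows that
$g_2\le g_1$, and Liu's theorems say that $g_1=g_2$ if $g_2\le2$. Beyond genus
$2$, there is no further restriction.

\begin{corollary} \label{pairs}
Every pair $3\le g_2\le g_1\le\infty$ is realized by a system of Gromov-Witten
classes on $X$.
\end{corollary}

These results concern the axiomatic theory in which Liu's reductions take
place. The classes that we add do not count curves in $X$, and we do not
construct a symplectic manifold whose own invariants satisfy $L_1$ and violate
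$L_2$. Theorem~\ref{main} does show that no relations in the cohomology of
$\Mbar_{h,n}$, whether tautological or not, can extend Liu's reduction to any
genus $g\ge3$.

\section{The Virasoro vector fields of a classical cohomology ring}

\subsection{Systems of Gromov-Witten classes} \label{axioms}

Let $X$ be a connected projective manifold of dimension $r$ whose cohomology
$H=H^*(X,\Q)$ is of type $(p,p)$, and let $\omega$ be a K\"ahler class. The
degree of a cohomology class always means its complex degree; that of
$\gamma_a$ is denoted $p_a$. We write $c=c_1(X)$.

A \textbf{system of Gromov-Witten classes} on $X$ is a collection of
$S_n$-equivariant linear maps
$$
I_{h,n,\beta} : H^{\otimes n} \to H^*(\Mbar_{h,n},\Q) , \qquad
2h-2+n>0 , \quad \beta\in H_2(X,\Z) ,
$$
satisfying the following axioms of Kontsevich and Manin \cite{KM}. We take
effectivity in its symplectic form, relative to the class $\omega$.
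\begin{enumerate}
\item $I_{h,n,\beta}$ vanishes unless $\beta=0$ or $\omega\cdot\beta>0$, and
$I_{h,n,0}$ is the geometric class of degree zero.
\item $I_{h,n,\beta}$ raises degree by $r(h-1)-c\cdot\beta$.
\item If $\phi$ forgets the last point, and $x\in H^2(X,\Q)$, then
\begin{align*}
I_{h,n+1,\beta}(a_1,\dots,a_n,1) &= \phi^*I_{h,n,\beta}(a_1,\dots,a_n) , \\
\phi_*I_{h,n+1,\beta}(a_1,\dots,a_n,x) &= (x\cdot\beta) \,
I_{h,n,\beta}(a_1,\dots,a_n) .
\end{align*}
\item The pullback of $I_{h,n,\beta}$ to
$\Mbar_{h_1,n_1+1}\times\Mbar_{h_2,n_2+1}$ is
$$
\sum_{\beta_1+\beta_2=\beta} \sum_b I_{h_1,n_1+1,\beta_1}(\dots,\gamma_b)
\otimes I_{h_2,n_2+1,\beta_2}(\dots,\gamma^b) ,
$$
and its pullback to $\Mbar_{h-1,n+2}$ is
$\sum_bI_{h-1,n+2,\beta}(\dots,\gamma_b,\gamma^b)$.
\end{enumerate}

In Sections 2 and 3, we assume that $X$ satisfies the following condition.

\begin{condition} \label{classical}
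The dimension $r$ is at least $7$, and the geometric Gromov-Witten classes of
$X$ vanish for $\beta\ne0$.
\end{condition}

The classes of degree zero vanish in genus $h\ge2$, since $r>3$. In genus $0$
and $1$, they are
\begin{equation} \label{degree0}
\begin{aligned}
I_{0,n,0}(a_1,\dots,a_n) &= \int_X a_1\dots a_n , \\
I_{1,n,0}(a_1,\dots,a_n) &= \int_X a_1\dots a_n \,
\bigl( c_r(X)-\lambda_1c_{r-1}(X) \bigr) .
\end{aligned}
\end{equation}

All of the systems which we consider agree with the geometric one in genus $0$
and $1$. As there are no genus $0$ classes of non-zero degree, descendants are
computed using the classes $\psi_i$ on $\Mbar_{h,n}$ \cite{KM2}. Writing
$t(z)=\sum t_kz^k=\sum t_k^a\gamma_az^k$, we have
$$
\CF_h = \sum_{n,\beta} \frac{Q^\beta}{n!} \int_{\Mbar_{h,n}}
I_{h,n,\beta}\bigl(t(\psi_1),\dots,t(\psi_n)\bigr) .
$$

\subsection{The Virasoro operators}

Grade the algebra $H[z,z^{-1}]$ by giving $z$ degree $1$, and let $E$ be the
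derivation which multiplies a homogeneous element by its total degree. For
$m\ge-1$, let
$$
\ell_m = z^{-1} \bigl( zE + \tfrac{1-r}{2} z + c \bigr)^{m+1} .
$$
Let $q=t(z)-z$, let $\p_{k,a}=\p/\p t_k^a$, and denote the polynomial part of
a Laurent polynomial by $[\,\cdot\,]_+$. Define $A_m$ to be the vector field
$\dot{q}=[\ell_mq]_+$, and define constants $B_m^{k,a;l,b}$ by
$$
\bigl[ \ell_m\bigl(\gamma^b(-z)^{-l-1}\bigr) \bigr]_+ = \sum_{k,a}
B_m^{k,a;l,b} \, \gamma_az^k .
$$
These constants are symmetric in $(k,a)$ and $(l,b)$, because $\ell_m$ is
infinitesimally symplectic \cite{Givental}. The Virasoro operators are
\begin{multline*}
L_m = A_m + \frac{\hbar}{2} \sum B_m^{k,a;l,b} \p_{k,a}\p_{l,b} \\
+ \frac{1}{2\hbar} \int_X c^{m+1}t_0^2 + \tfrac14 \delta_{m,0}
\Tr\bigl(\tfrac14-\mu^2\bigr) ,
\end{multline*}
where $\mu\gamma_a=(p_a-r/2)\gamma_a$. The constraint $L_m$ in genus $h$ is
the vanishing of the series $R_{m,h}$ defined by
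$$
Z^{-1}L_mZ = \sum_{h=0}^\infty \hbar^{h-1}R_{m,h} .
$$

Introduce the generating function
$$
J = q + \sum_{l,b} (\p_{l,b}\CF_0) \, \gamma^b(-z)^{-l-1} ,
$$
and let $\CL_m$ be the vector field $\dot{q}=[\ell_mJ]_+$, that is,
$$
\CL_m = A_m + \sum B_m^{k,a;l,b} (\p_{l,b}\CF_0) \, \p_{k,a} .
$$

\begin{lemma} \label{linear}
Suppose that the potentials $\CF_h$, $h>0$, depend only on the variables
$t_k^a$ with $p_a\le3$. Then $R_{m,h}=\CL_m\CF_h$ for $h\ge2$.
\end{lemma}
\begin{proof}
For $h\ge2$, we have
$$
R_{m,h} = \CL_m\CF_h + \half \sum B_m^{k,a;l,b} \biggl(
\p_{k,a}\p_{l,b}\CF_{h-1} + \sum_{i=1}^{h-1} \p_{k,a}\CF_i \,
\p_{l,b}\CF_{h-i} \biggr) .
$$
The operator $\ell_m$ does not lower cohomological degree, and $\gamma^b$ has
degree $r-p_b$. Hence $B_m^{k,a;l,b}$ vanishes unless $p_a+p_b\ge r\ge7$, and
in that case the expression in parentheses vanishes.
\end{proof}

\subsection{Logarithmic coordinates on the large phase space}

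An identity between power series in the variables $t_k^a$ may be tested on
points $t\in H[z]\otimes\m$, where $\m$ is the maximal ideal of a local
Artinian $\Q$-algebra. At such points, all of the series below are finite
sums.

Define new coordinates $\Phi\in H[z]\otimes\m$ by the equation
\begin{equation} \label{Phi}
q = \bigl[ -z\,e^{\Phi(z)/z} \bigr]_+ .
\end{equation}
Since $t=-\Phi+O(\Phi^2)$, the map from $\Phi$ to $t$ is a bijection. Its
differential is
\begin{equation} \label{dPhi}
\dot{q} = \bigl[ -\dot\Phi\,e^{\Phi/z} \bigr]_+ .
\end{equation}
The locus $\Phi(0)=0$ corresponds to the locus $t_0=0$, on which
$\Phi=z\log(1-t/z)$.

For $a\in H$, let $\CS_a$ be the vector field $\dot{q}=[aq/z]_+$; explicitly,
$\dot{t}_0=at_1-a$, and $\dot{t}_k=at_{k+1}$ for $k>0$. By \eqref{Phi} and
\eqref{dPhi}, $\CS_a$ is the constant vector field $\dot\Phi=a$. It follows
that a solution of a system of equations $\CS_aF=\lambda(a)F$, where $\lambda$
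is linear, is determined by its restriction to $t_0=0$.

\begin{lemma} \label{cone}
We have $J=-z\,e^{\Phi/z}$. Furthermore, $u=-\Phi(0)$ and
$\p u=e^{-\Phi'(0)}$.
\end{lemma}
\begin{proof}
By \eqref{degree0} and the string equation on $\Mbar_{0,n}$, we have
$\CS_a\CF_0=-\half\int_Xat_0^2$. Let $v_l=\sum_b(\p_{l,b}\CF_0)\gamma^b$.
Differentiating this equation, we see that $\CS_av_0=-at_0$, and
$\CS_av_l=-av_{l-1}$ for $l>0$. In other words, $\CS_aJ=aJ/z$. The function
$-ze^{\Phi/z}$ satisfies the same equations.

On the locus $t_0=0$, the first derivatives of $\CF_0$ vanish, since
$\Mbar_{0,n}$ has dimension less than $n-1$. Thus $J$ and $-ze^{\Phi/z}$ both
restrict to $q$, and the first formula follows.

By \eqref{dPhi}, the vector field $\p$, for which $\dot{q}=1$, is given by
$$
\p\Phi = -e^{(\Phi(0)-\Phi(z))/z} .
$$
Hence $\p J=e^{\Phi(0)/z}$. The coefficient of $z^{-1}$ gives $u=-\Phi(0)$,
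and setting $z=0$ in the formula for $\p\Phi$ gives $\p u=e^{-\Phi'(0)}$.
\end{proof}

\begin{proposition} \label{flows}
Let $\Xi=\tfrac{3-r}{2}z+c+(E-1)\Phi$. Then
$$
\CL_m\Phi = (zE+\Xi)^{m+1}\,1 .
$$
\end{proposition}
\begin{proof}
Since $E$ is a derivation, Lemma~\ref{cone} shows that
$zEJ=\bigl(z+(E-1)\Phi\bigr)J$. For any polynomial $P$ with coefficients in
$H$, it follows that
$$
\bigl( zE + \tfrac{1-r}{2} z + c \bigr) (PJ) = \bigl((zE+\Xi)P\bigr) J .
$$
Iterating, we obtain
$\ell_mJ=-\bigl((zE+\Xi)^{m+1}1\bigr)e^{\Phi/z}$. The result follows from
\eqref{dPhi}.
\end{proof}

\subsection*{Relationship to prior results}
The description of the operators $L_m$ and of the genus $0$ theory by means of
$\ell_m$ and $J$ is due to Givental \cite{Givental,cone}; Lemma~\ref{cone}
parametrizes his Lagrangian cone for a classical cohomology ring. The vector
fields $\CL_m$ were studied for general Frobenius manifolds by Dubrovin and
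Zhang \cite{DZ} and by Getzler \cite{jets}, who use them to write the
constraints genus by genus, as in the proof of Lemma~\ref{linear}.

\section{The potential of a family of smooth curves}

\subsection{Formal families}

A family of maps to $X$ enters into the definition of Gromov-Witten classes
only through the homomorphism which it induces in cohomology. We retain this
homomorphism, and discard the maps.

\begin{definition}
A \textbf{formal family} of genus $g\ge2$ and degree $\beta\in H_2(X,\Z)$
consists of a family $\pi:\CC\to S$ of smooth projective curves of genus $g$
over a connected smooth projective surface, together with a homomorphism of
graded rings $f:H\to H^*(\CC,\Q)$, such that $\pi_*f(x)=x\cdot\beta$ for
$x\in H^2(X,\Q)$, and
$$
c\cdot\beta = 2+(r-3)(g-1) , \qquad \omega\cdot\beta>0 .
$$
\end{definition}

Let $K$ be the first Chern class of the relative cotangent bundle of $\pi$.
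We extend $f$ to a homomorphism of graded rings $H[z]\to H^*(\CC,\Q)$ by
setting $f(z)=K$.

Let $\CC_n=S\times_{\Mbar_g}\Mbar_{g,n}$. This is a smooth projective variety
of dimension $n+2$, and $\CC_1=\CC$. Denote its projections by
$\pi_n:\CC_n\to S$ and $\rho_n:\CC_n\to\Mbar_{g,n}$, and let
$\ev_i:\CC_n\to\CC$ be the map which forgets all but the $i$th point. The
classes of the formal family are
$$
\Theta_n(a_1,\dots,a_n) = \rho_{n*}\bigl( \ev_1^*f(a_1)\dots\ev_n^*f(a_n)
\bigr) \in H^*(\Mbar_{g,n},\Q) .
$$

\begin{proposition} \label{deform}
Take a finite number of formal families, each with a rational weight. Add the
classes $\Theta_n$ of each family, multiplied by its weight, to the geometric
classes $I_{g,n,\beta}$ of the same genus and degree. The result is a system
of Gromov-Witten classes satisfying the hypothesis of Lemma~\ref{linear}.
\end{proposition}
\begin{proof}
Equivariance and Axiom (1) are clear. The map $\Theta_n$ raises degree by
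$3g-5=r(g-1)-c\cdot\beta$, which is Axiom (2).

The forgetful map $\phi:\CC_{n+1}\to\CC_n$ is a base change of the flat map
$\Mbar_{g,n+1}\to\Mbar_{g,n}$; this gives the first half of Axiom (3). Since
$\CC_{n+1}\to\CC_n\times_S\CC$ is birational, we have
\begin{equation} \label{push}
\phi_*\ev_{n+1}^*f(a) = \pi_n^*\pi_*f(a) ,
\end{equation}
which gives the second half.

Every class of positive genus in the new system vanishes as soon as one of its
arguments has degree greater than $3$. In genus $1$ this follows from
\eqref{degree0}, and in higher genus from the equation $\dim\CC=3$. This proves
the hypothesis of Lemma~\ref{linear}.

It remains to check Axiom (4). Since $r\ge7$, one of $\gamma_b$ and $\gamma^b$
has degree greater than $3$. Thus any term which joins two classes of positive
genus, or joins such a class to itself, is zero. The only new terms which
survive join a class $\Theta_n$ to a class of genus $0$. On the other side of
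the equation, the image of $\rho_n$ meets no boundary divisor except those of
the form $\Mbar_{g,j+1}\times\Mbar_{0,n-j+1}$. So these are the only divisors
which need to be considered.

Such a divisor is smooth over $\M_g$, as is $\Mbar_{g,n}$, and hence is
transverse to $\rho_n$. Its inverse image is
$\CC_{j+1}\times\Mbar_{0,n-j+1}$, on which the maps $\ev_i$ for the points of
the rational component all equal evaluation at the node. Since $f$ is
multiplicative, $\Theta_n(a_1,\dots,a_n)$ restricts to
$$
\Theta_{j+1}(a_1,\dots,a_j,\,a_{j+1}\dotsm a_n)\otimes1 .
$$
By \eqref{degree0}, this is the value required by Axiom (4).
\end{proof}

\subsection{An exponential formula}

Introduce the power series with coefficients in $H^*(S,\Q)$
$$
W = \sum_{n=0}^\infty \frac{1}{n!} \, \pi_{n*} \prod_{i=1}^n \biggl(
\sum_{k=0}^\infty \psi_i^k \, \ev_i^*f(t_k) \biggr) .
$$
By the projection formula, the contribution of the formal family to the
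potential $\CF_g$ is $Q^\beta\CG$, where $\CG=\int_SW$.

\begin{proposition} \label{exponential}
$W=\exp\bigl(-\pi_*f(\Phi)\bigr)$
\end{proposition}
\begin{proof}
Let $\Sigma_1,\dots,\Sigma_n\subset\CC_{n+1}$ be the sections of $\phi$. On
$\Sigma_i$, the maps $\ev_i$ and $\ev_{n+1}$ coincide. We use the standard
formulas $\psi_{n+1}\Sigma_i=0$ and
\begin{equation} \label{compare}
\prod_{i=1}^n \psi_i^{k_i} = \phi^*\prod_{i=1}^n \psi_i^{k_i} +
\sum_{k_i>0} \Sigma_i \, \phi^*\biggl( \psi_i^{k_i-1} \prod_{j\ne i}
\psi_j^{k_j} \biggr) .
\end{equation}

By \eqref{push} and \eqref{compare}, the derivative of $W$ in the direction
$\dot{t}=a$ is the sum of $\pi_*f(a)\,W$ and its derivative in the direction
$\dot{t}=[at/z]_+$. In other words,
$$
\CS_aW = -\pi_*f(a)\,W .
$$
The exponential satisfies the same equations, so it suffices to prove the
formula on the locus $t_0=0$.

On this locus, consider the derivative of $W$ in the direction $\dot{t}=z^ka$,
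where $k>0$. It is obtained by inserting $\psi_{n+1}^k\ev_{n+1}^*f(a)$. Since
$\psi_{n+1}\Sigma_i=0$, we may replace the product of the other insertions by
the pullback of the same product on $\CC_n$.

This product is divisible by $\psi_1\dots\psi_n$. Hence it restricts to zero
on every boundary divisor of $\CC_n$: a rational component carrying $j$ of the
points moves in a moduli space of dimension $j-2$. We may therefore modify
$\psi_{n+1}^k$ by any cycle supported over the boundary of $\CC_n$.

Over the complement of the boundary, we have
$\psi_{n+1}=\ev_{n+1}^*K+\sum_i\Sigma_i$ in the Chow ring, and hence
$$
\psi_{n+1}^k = \psi_{n+1}\,\ev_{n+1}^*K^{k-1} = \ev_{n+1}^*K^k +
\sum_{i=1}^n \Sigma_i\,\phi^*\psi_i^{k-1} .
$$
Push forward by $\phi$, using \eqref{push} with $f(a)$ replaced by $K^kf(a)$.
We find that the derivative of $W$ in the direction $z^ka$ is the sum of
$\pi_*f(z^ka)\,W$ and its derivative in the direction $z^{k-1}at$.

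By \eqref{dPhi}, the vector field $\dot{t}=z^{k-1}at-z^ka$ on the locus
$t_0=0$ is $\dot\Phi=z^ka$. We have shown that it multiplies $W$ by
$-\pi_*f(z^ka)$. Since $W=1$ at $\Phi=0$, the proposition follows.
\end{proof}

\subsection{The Virasoro constraints for a formal family}

Let
$$
D = f(c) + \tfrac{3-r}{2} K \in H^2(\CC,\Q) .
$$
The condition on $c\cdot\beta$ in the definition of a formal family says that
$\pi_*D=2$. Define a linear form $\delta$ on $H^4(\CC,\Q)$ and a number
$\Lambda$ by
\begin{align*}
\delta(\alpha) &= \int_S \pi_*\alpha \cdot \pi_*\bigl(D(D+K)\bigr) -
2\int_\CC \alpha\,(D+K) , \\
\Lambda &= \int_\CC D(D+K)(D+2K) .
\end{align*}
Denote the component of $f(\Phi)$ of degree $j$ by $\varphi_j$.

\begin{theorem} \label{defect}
For all $m\ge-1$, we have
\begin{multline*}
\CL_m\CG = e^{u\cdot\beta} (\p u^0)^{2g-2} \\ \times
\biggl( \binom{m+1}{2} (u^0)^{m-1}
\delta(\varphi_2) - \binom{m+1}{3} (u^0)^{m-2} \Lambda \biggr) ,
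\end{multline*}
where terms with vanishing binomial coefficient are omitted.
\end{theorem}
\begin{proof}
By Lemma~\ref{cone}, we have $\varphi_0=-u^0$ and
$$
e^{-\pi_*\varphi_1} = e^{u\cdot\beta} (\p u^0)^{2g-2} .
$$
Denote this function by $w$. Proposition~\ref{exponential} gives
$$
W = w \, \bigl( 1 - \pi_*\varphi_2 + \half(\pi_*\varphi_2)^2 -
\pi_*\varphi_3 \bigr) .
$$

The component of $\Xi$ of total degree $0$ is the scalar $u^0$. Let
$$
P_j = f\bigl( (zE+\Xi-u^0)^j\,1 \bigr) .
$$
By Propositions~\ref{flows} and \ref{exponential} and the binomial theorem,
$$
\CL_m\CG = - \sum_{j=0}^{m+1} \binom{m+1}{j} (u^0)^{m+1-j} \int_S
W\,\pi_*P_j .
$$
The operator $zE+\Xi-u^0$ raises degree by at least one. Thus $P_j=0$ for
$j>3$, while
\begin{align*}
P_0 &= 1 , & P_2 &= D(D+K) + 2(D+K)\varphi_2 , \\
P_1 &= D+\varphi_2+2\varphi_3 , & P_3 &= D(D+K)(D+2K) .
\end{align*}

The term $j=0$ vanishes, since $\pi_*1=0$. The term $j=1$ vanishes because
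$\pi_*D=2$:
$$
\int_S W\,\pi_*P_1 = w \int_S \Bigl( 2\bigl( \half(\pi_*\varphi_2)^2 -
\pi_*\varphi_3 \bigr) - (\pi_*\varphi_2)^2 + 2\pi_*\varphi_3 \Bigr) = 0 .
$$
Finally, $\int_SW\pi_*P_2=-w\,\delta(\varphi_2)$ and
$\int_SW\pi_*P_3=w\Lambda$.
\end{proof}

We must now find a combination of formal families for which the terms in
$\delta$ cancel and those in $\Lambda$ do not.

\subsection*{Relationship to prior results}
The idea of correcting a cohomological field theory in a single genus, by
classes whose contractions with each other vanish, is due to Pandharipande and
Zvonkine \cite{PZ}, who used it to construct theories with non-tautological
values. Proposition~\ref{deform} is a variant which respects the divisor
axiom. When $t$ is a multiple of the identity of $H$ and $t_0=0$,
Proposition~\ref{exponential} is the familiar change of variables between
$\psi$ and $\kappa$ classes (see Manin and Zograf \cite{MZ}). The products
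$D(D+K)\dots(D+mK)$ also occur in Proposition 3.1 of Liu and Wang \cite{LW},
which rewrites the geometric constraints as integrals over the universal curve;
we do not use their results.

\section{Complete families of curves and the constraint $L_2$}

\subsection{The target}

There are smooth compact quotients $Y_2$ and $Y_4$ of the complex balls of
dimensions $2$ and $4$ which have the Betti numbers of $\CP^2$ and $\CP^4$.
They were constructed by Mumford \cite{Mumford} and by Prasad and Yeung
\cite{PY} respectively. Let
$$
X = Y_4\times Y_2\times Y_2 .
$$

\begin{lemma} \label{target}
The manifold $X$ satisfies Condition~\ref{classical}, and its geometric
Gromov-Witten invariants satisfy the Virasoro constraints. We have
$$
H=\Q[x_1,x_2,x_3]/(x_1^5,x_2^3,x_3^3) , \qquad c=5x_1+3x_2+3x_3 ,
$$
where $-x_i$ is the pullback of an ample class on the $i$th factor.
\end{lemma}
\begin{proof}
Let $x=c_1(Y_n)/(n+1)$. The class $-x$ is ample, so its powers span the
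cohomology of $Y_n$. By Hirzebruch proportionality, the total Chern class of
$Y_n$ is $(1+x)^{n+1}$, and since the Euler characteristic is $n+1$, we have
$\int x^n=1$. Thus $H$, with its integral and its Chern classes, is isomorphic
to the cohomology ring of $\CP^4\times\CP^2\times\CP^2$.

The universal cover of $X$ is a bounded domain, so every stable map to $X$ of
genus $0$ or $1$ is constant. If $h\ge2$ and $\beta$ is effective, the virtual
dimension $c\cdot\beta-5(h-1)$ of $\Mbar_{h,0}(X,\beta)$ is negative. Its
virtual class therefore vanishes, as do the pullbacks of this class to the
spaces $\Mbar_{h,n}(X,\beta)$. This proves Condition~\ref{classical}.

It follows that the potentials of $X$ are obtained from those of
$\CP^4\times\CP^2\times\CP^2$ by setting the Novikov variables to zero. The
latter manifold has semisimple quantum cohomology, and so satisfies the
Virasoro constraints \cite{Givental,Teleman}. The operators $L_m$ of the two
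manifolds are the same, and do not involve the Novikov variables. Hence the
constraints hold for $X$.
\end{proof}

Fix $g\ge3$. The Poincar\'e duals of $c_1(Y_4)^3$ in the first factor and of
$c_1(Y_2)$ in the second are integral classes $\beta_1$ and $\beta_2$ with
$c\cdot\beta_1=625$ and $c\cdot\beta_2=9$. These numbers are coprime, so there
is a class $\beta=n_1\beta_1+n_2\beta_2$, with $n_i\in\Z$ and $n_2<0$, such
that
$$
c\cdot\beta = 5g-3 = 2+(r-3)(g-1) .
$$
We have $x_2\cdot\beta<0$ and $x_3\cdot\beta=0$. In particular, the K\"ahler
class $\omega=-x_1-Nx_2-x_3$ is positive on $\beta$ for all large $N$.

\subsection{The families}

Since $g\ge3$, the boundary of $\M_g$ in its Satake compactification has
codimension at least $2$, and $\M_g$ contains a complete curve. Passing to a
finite cover, we obtain a non-isotrivial family $S\to T$ of smooth curves of
genus $g$ over a connected smooth projective curve. Let $\psi\in H^2(S,\Q)$ be
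its relative canonical class. The number
$$
\sigma = \int_S\psi^2
$$
is $12$ times the degree of the Hodge bundle on $T$, and is positive.

Let $\CC=S\times_TS$, and let $\pi:\CC\to S$ be the first projection. The
class $K$ is the pullback of $\psi$ by the second projection, so that $K^3=0$.
Let $\Delta\subset\CC$ be the diagonal, let $\nu=2g-2$, and let
$\kappa=\pi_*K^2$, which is $\sigma$ times the class of a fibre of $S\to T$.
Omitting $\pi^*$ from the notation, we define
$$
\xi = \nu\Delta - K - \psi + \kappa/\nu \in H^2(\CC,\Q) , \qquad
\theta = \pi_*\xi^2 \in H^2(S,\Q) .
$$

\begin{lemma} \label{numbers}
We have $\pi_*\xi=0$, $\pi_*(K\xi)=0$ and $\int_\CC K^2\xi=0$, while
\begin{align*}
\int_S \kappa\theta &= -\nu^2(\nu+2)\sigma , &
\int_S \theta^2 &= \nu^3(\nu+2)\sigma , &
\int_\CC \xi^3 &= \nu^2(\nu+3)\sigma .
\end{align*}
\end{lemma}
\begin{proof}
Write $\xi=\xi_0-v$, where $\xi_0=\nu\Delta-K$ and $v=\psi-\kappa/\nu$. On
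$S$, we have the intersection numbers
$$
\psi^2=\sigma , \quad \psi\kappa=\nu\sigma , \quad \kappa^2=0 , \quad
v\psi=0 , \quad v\kappa=\nu\sigma .
$$
On $\CC$, we have $\Delta K=\Delta\psi=-\Delta^2$, from which it follows that
$$
\pi_*\xi_0 = 0 , \qquad \pi_*(K\xi_0) = \nu v , \qquad
\pi_*\xi_0^2 = \kappa-\nu(\nu+2)\psi ,
$$
and that
$$
\int_\CC K^2\xi_0 = \nu\sigma , \qquad
\int_\CC \xi_0^3 = (\nu^3+3\nu^2+3\nu)\sigma .
$$
The three vanishing statements follow. We also see that
$\theta=\kappa-\nu(\nu+2)\psi$, which gives the two integrals over $S$.
Finally,
$$
\int_\CC\xi^3 = \int_\CC\xi_0^3 - 3\int_S v\theta = (\nu^3+3\nu^2)\sigma .
\qedhere
$$
\end{proof}

For an integer $k$, define $f_k:H\to H^*(\CC,\Q)$ by
\begin{align*}
f_k(x_1) &= \frac{x_1\cdot\beta}{\nu}\,K + \frac{k}{5}\,\xi , &
f_k(x_2) &= \frac{x_2\cdot\beta}{\nu}\,K , &
f_k(x_3) &= 0 .
\end{align*}
The relations of $H$ are respected, because $\dim\CC=3$ and $K^3=0$. Since
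$\pi_*\xi=0$, we obtain a formal family of genus $g$ and degree $\beta$. We
mark its invariants with a subscript $k$. Setting $\epsilon=1/(g-1)$, we have
$$
D_k = \epsilon K + k\xi , \qquad
\pi_*\bigl(D_k(D_k+K)\bigr) = \epsilon(\epsilon+1)\kappa + k^2\theta .
$$

\begin{lemma} \label{moments}
There are constants $C_1,\dots,C_4$, independent of $k$, such that
\begin{align*}
\delta_k(K^2) &= C_1k^2 , &
\delta_k(k^2\xi^2) &= C_3k^2 - 2k^3\int_\CC\xi^3 + k^4\int_S\theta^2 , \\
\delta_k(kK\xi) &= C_2k^2 , &
\Lambda_k &= C_4k^2 + k^3\int_\CC\xi^3 .
\end{align*}
Moreover, $C_1\ne0$.
\end{lemma}
\begin{proof}
Expand the definitions of $\delta_k$ and $\Lambda_k$, using the vanishing of
$K^3$, $\pi_*(K\xi)$ and $\int K^2\xi$. We obtain the stated formulas, with
\begin{align*}
C_1 &= \int_S\kappa\theta , &
C_3 &= \epsilon(\epsilon+1)\int_S\kappa\theta -
2(\epsilon+1)\int_\CC K\xi^2 , \\
C_2 &= -2\int_\CC K\xi^2 , &
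C_4 &= 3(\epsilon+1)\int_\CC K\xi^2 .
\end{align*}
By Lemma~\ref{numbers}, $C_1$ is non-zero.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{numbers}, the integrals $\int\xi^3$ and $\int\theta^2$ are
non-zero. The matrix $(k^j)$, where $1\le k\le3$ and $2\le j\le4$, is
invertible, so there are rational weights $w_1$, $w_2$ and $w_3$ such that
\begin{align*}
\sum_{k=1}^3 w_kk^2 &= 0 , &
\sum_{k=1}^3 w_kk^3 &= -\frac{1}{\int_\CC\xi^3} , &
\sum_{k=1}^3 w_kk^4 &= -\frac{2}{\int_S\theta^2} .
\end{align*}
Apply Proposition~\ref{deform} to the formal families $f_1$, $f_2$ and $f_3$
with these weights. The resulting system has the same potentials as $X$,
except that
$$
\CF_g = Q^\beta \sum_{k=1}^3 w_k\CG_k .
$$
The series $R_{m,0}$ and $R_{m,1}$ involve only $\CF_0$ and $\CF_1$, and
vanish by Lemma~\ref{target}. By Lemma~\ref{linear}, it follows that
$$
Z^{-1}L_mZ = \hbar^{g-1} Q^\beta \sum_{k=1}^3 w_k\,\CL_m\CG_k .
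$$

The component of $\Phi$ of total degree $2$ is a quadratic form in $z$, $x_1$,
$x_2$ and $x_3$. Its image under $f_k$ is therefore a linear combination of
$K^2$, $kK\xi$ and $k^2\xi^2$, with coefficients which do not depend on $k$.
By Lemma~\ref{moments} and the choice of weights,
\begin{align*}
\sum_k w_k\,\delta_k(K^2) &= 0 , &
\sum_k w_k\,\delta_k(k^2\xi^2) &= 2-2 = 0 , \\
\sum_k w_k\,\delta_k(kK\xi) &= 0 , &
\sum_k w_k\Lambda_k &= -1 .
\end{align*}
Substituting in Theorem~\ref{defect}, we obtain \eqref{anomaly}. The
right-hand side is non-zero for $m\ge2$, since $u=t_0$ and $\p u^0=1$ on the
locus where $t_k=0$ for $k>0$. \qed

\subsection{Proof of Corollary~\ref{pairs}}

The geometric system realizes the pair $g_1=g_2=\infty$, and
Theorem~\ref{main} realizes the pairs with $g_2<g_1=\infty$.

Now suppose that $g_1$ is finite, and take the single formal family $f_1$ in
genus $g_1$, with weight $1$. Since $\delta_1(K^2)\ne0$,
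Theorem~\ref{defect} shows that $L_1$ fails in genus $g_1$, and hence so does
$L_2$. By Lemma~\ref{linear}, no other genus is affected. This realizes the
pair $g_2=g_1$.

If $g_2<g_1$, adjoin the three weighted families of genus $g_2$ used in the
proof of Theorem~\ref{main}, taking $N$ large enough for $\omega$ to be
positive on both degrees. By Proposition~\ref{deform}, we again obtain a
system of Gromov-Witten classes. By Lemma~\ref{linear}, the new families change
the constraints only in genus $g_2$, where $L_1$ holds and $L_2$ fails. \qed

\subsection*{Relationship to prior results}
Complete families of smooth curves go back to Kodaira \cite{Kodaira}. The
number
$$
\frac{1}{\nu^3}\int_\CC\xi^3 = \frac{2g+1}{2g-2}\,\sigma ,
$$
which is responsible for the failure of $L_2$, is the height of the modified
diagonal cycle of Gross and Schoen \cite{GS} for the family $S\to T$, as
computed by Zhang \cite{Zhang}. The construction has no counterpart in genus
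$2$, where the moduli space of smooth curves is affine; this agrees with the
theorem of Liu \cite{Liu2}.

\end{document}
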